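# Full-Colour Collider Events with an Almost Linear Number of Quantum Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soft-gluon showers with exact colour can be simulated on a quantum computer. The best existing algorithm emits one gluon at a time and addresses the whole colour register for each, so $N$ gluons cost order $N^2$ gates and depth at least $N$. This paper presents an algorithm that emits gluons in parallel. It obtains the exclusive amplitudes, including all virtual corrections, from a random walk of Wilson lines. For evolution time $T\ge1$, collinear cut-off $e^{-L}$ and mean multiplicity $N$, an event with $n$ partons costs $n\Omega$ gates at depth $\Omega$, where $\Omega=N^{O((T/L)^{1/6})}$ for large $L/T$. As $T/L\to0$, the depth is subpolynomial and the gate count is optimal up to a subpolynomial factor. Events have unit weight, and the error on the complete event and its colour state is proved to be at most any prescribed inverse power of $N$.

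## 1 Introduction

A high-energy collision produces a few energetic partons, which radiate until many are present. Most parton showers model this at leading colour, where dipoles radiate independently. For a finite number of colours $N_c$, the partons share an entangled colour state whose dimension grows exponentially with their number. Classical methods that retain this state expand in $1/N_c$, compress it, or are restricted in multiplicity [1–3]. Langevin methods [4] are exact in colour, but yield averages rather than exclusive events.

The first quantum showers treated flavour interference and collinear splittings [5]. Gustafson, Prestel, Spannowsky and Williams [6] then obtained events that could be compared with data. They recast the Discrete QCD model [7] as a quantum walk, which samples a leading-colour cascade on a coarse tiling of phase space. They left subleading colour and the question of speed-ups open. Kinematics has since been added to flavour showers [8].

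The most complete treatment of colour is the recent algorithm of Araz et al. [9]. It performs successive emission attempts, each accurate to first order in the step size and each costing a number of gates linear in the multiplicity. Its gate count is therefore quadratic even with a fixed number of attempts per emission. Nearly linear algorithms for dissipative dynamics exist [10], but they assume a fixed lattice with bounded local couplings. A shower creates its own degrees of freedom, and every emission couples to all of them.

This note shows that neither the quadratic cost nor the sequential emission is necessary. We write a time step as a product of dipole Wilson lines that depend on classical noise. We then prove that the colour charges and local multiplicities met by these dipoles are subpolynomial in $N$. Each dipole can therefore be applied with a small circuit, and most can be applied simultaneously.

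Several ingredients have precedents. The walk is an amplitude-level relative of the Wilson-line Langevin equation [4, 11] and of the evolution operator of Ref. [12]. Representing Hermitian jump operators by classical noise goes back to Ref. [13], and chaos expansions of stochastic equations to Ref. [14]. We also use Clebsch–Gordan cascades [15] and block encodings [16].

## 2 The Parton Shower at Full Colour

A quark and an antiquark are created in opposite directions $x_1,x_2$, in the colour singlet $\psi_0$. Gluons are ordered in energy, with evolution variable $t=\int_E^Q\frac{\alpha_s(E')}{\pi}\frac{dE'}{E'}\in[0,T]$. Directions are unit vectors, and $\int dz$ is the average over the sphere. For a function $\varphi$ of direction, let $\mathbf T^a[\varphi]=\sum_j\varphi(x_j)\mathbf T^a_j$, summed over the partons present.

Emission in direction $z$ with Cartesian polarisation $\lambda$ is described by
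$$J_\lambda(z)\psi=\sum_a\mathbf T^a[K_\lambda(z,\cdot)]\psi\otimes|a\rangle,\qquad K(z,x)=\frac{x-(x\cdot z)z}{1-x\cdot z+\theta^2},\tag{1}$$
where $\theta=e^{-L}$ is the collinear cut-off. With $\Gamma=\int dz\sum_\lambda J_\lambda^\dagger J_\lambda$, the amplitude for a record of $n$ emissions is
$$\mathcal M_n=e^{-(T-t_n)\Gamma/2}J_{\lambda_n}(z_n)\cdots e^{-(t_2-t_1)\Gamma/2}J_{\lambda_1}(z_1)e^{-t_1\Gamma/2}\psi_0 .\tag{2}$$
Its squared norm is the probability density of the record, and its normalised value is the colour state. Coulomb exchange is an overall phase for this process. This is the evolution of Refs. [1, 9], up to the form of the cut-off: Ref. [9] removes a cone around every parton, whereas Eq. (1) screens each emitter.

Throughout, $C$ denotes constants depending only on $N_c$. Put $\kappa_{xy}(z)=K(z,x)-K(z,y)$ and $M_{xy}=|\kappa_{xy}|^2$. Directly from Eq. (1),
$$|K|\le\frac{C}{|z-x|+\theta},\quad|\nabla K|\le\frac{C}{(|z-x|+\theta)^2},\quad M_{xy}(z)\le\frac{C|x-y|^2}{(|z-x|+\theta)^2(|z-y|+\theta)^2}.\tag{3}$$
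In particular, $\bar M_{xy}=\int dz\,M_{xy}\le CL$.

Our circuits use two-qubit gates between arbitrary pairs, intermediate measurements and parallel classical control, whose operations are also counted. They do not use quantum random-access memory.

**Theorem.** *Let $T,L\ge1$ and $0<\epsilon<1$, and set*
$$\Omega=\exp\!\Big[C\,T^{1/3}\big(\sqrt{TL}+T+\ln(1/\epsilon)\big)^{2/3}\Big].$$
*There is a quantum algorithm whose output, an emission record together with its colour state, is within trace distance $\epsilon$ of that defined by Eq. (2). A run producing $n$ partons uses at most $n\Omega$ gates and qubits, and has depth at most $\Omega$.*

*If $L\ge CT$, the mean multiplicity obeys $\ln N=\Theta(\sqrt{TL})$. For $\epsilon$ any fixed inverse power of $N$, we then have $\Omega=N^{O((T/L)^{1/6})}$.*

Writing the record already takes $n$ operations, so the gate count is optimal up to $\Omega$. This factor is $N^{o(1)}$ when the cut-off is removed at fixed $T$. It is also $N^{o(1)}$ at high energy with $\theta=\Lambda/Q$ and a running $\alpha_s(E)$, where $T=O(\ln L)$. For $T<1$, the resource bounds hold with $T$ replaced by 1.

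The proof uses the parameters
$$X=C_0\big(\sqrt{TL}+T+\ln(1/\epsilon)\big),\qquad Y=X/p,\qquad k=\lceil100X\rceil,\qquad\delta=2^{-k},$$
where $p$ is the smallest even integer above $(X/T)^{1/3}$. We call a quantity *moderate* if it is at most $e^{CY}$, with $C$ independent of $C_0$. Polynomials in $L,T,X$ are moderate, and so is $C^p$. We take the constant $C_0$ large enough that the finitely many moderate quantities below are at most $e^X$.

Directions are digitised on a square grid of spacing $h\approx\delta^2\theta^3$, drawn on the faces of a cube and projected onto the sphere. From now on $\int dz=\sum_z\mu_z$, with $\mu_z$ the weight of a grid cell. Section 4 bounds the resulting error.

### 2.1 Rewriting the shower amplitude as a random walk

Consider a step $[0,\tau]$. For each grid point, polarisation and colour, take an independent Brownian motion $\xi^a_{\lambda z}$ of variance $\mu_zt$. Attach to every grid point a matrix $U_x\in SU(N_c)$ with $U_x(\tau)=1$, and let it walk from soft to hard energies:
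$$U_x(t-dt)=U_x(t)\exp\Big(i\sum_{z,\lambda,a}K_\lambda(z,x)\,U_z^\dagger\mathbf t^aU_z\,d\xi^a_{\lambda z}\Big).\tag{4}$$
For partons at $\mathbf x=(x_j)$, write $\mathbf U_{\mathbf x}=\bigotimes_jU_{x_j}$, with each factor in the parton's representation.

**Lemma 1.** *Let $\mathcal M_n$ be the amplitudes (2) for this step, starting from any colour state $\psi$. Then*
$$\mathbf U_{\mathbf x}(0)\psi=\sum_ni^n\sum_{z,\lambda,a}\int_{t_1<\dots<t_n}\mathcal M_n^{a_1\dots a_n}\,d\xi^{a_1}_{\lambda_1z_1}(t_1)\cdots d\xi^{a_n}_{\lambda_nz_n}(t_n).$$

*Proof.* We have $U_z^\dagger\mathbf t^aU_z=U_z^{ab}\mathbf t^b$, where the adjoint matrix $U_z^{ab}$ is orthogonal. Itô's formula gives
$$\mathbf U_{\mathbf x}(t-dt)=\mathbf U_{\mathbf x}(t)\Big(1+i\sum U_z^{ab}\,\mathbf T^b[K_\lambda(z,\cdot)]\,d\xi^a_{\lambda z}-\tfrac12\Gamma dt\Big).$$
The coefficient of $i\,d\xi^a_{\lambda z}$ is $\langle a|\mathbf U_{\mathbf x\cup z}J_\lambda(z)$. Hence
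$$\mathbf U_{\mathbf x}(t)=e^{-(\tau-t)\Gamma/2}+i\sum_{z,\lambda,a}\int_t^\tau\langle a|\mathbf U_{\mathbf x\cup z}(t')J_\lambda(z)e^{-(t'-t)\Gamma/2}\,d\xi^a_{\lambda z}(t').$$
Iteration produces the stated terms. The remainder after order $n$ is an $(n+1)$-fold Itô integral, which is orthogonal to all lower orders. ∎

Since $\mathbf U_{\mathbf x}$ is unitary, the probabilities of finite records sum to one. The Wiener–Itô isomorphism identifies functions of $\xi$ with states of a bosonic Fock space, with the constant function as the vacuum. A shower step therefore consists of multiplying the vacuum by $\mathbf U_{\mathbf x}$ and measuring the quanta.

The dipoles $V_{xy}=U_xU_y^\dagger$ obey a closed equation. In any representation, Itô's formula gives
$$V_{xy}(t)=1+\int_t^\tau\Big(i\sum_{z,\lambda,a}\kappa_{xy,\lambda}(z)\,V_{xz}\mathbf t^aV_{zy}\,d\xi^a_{\lambda z}-\tfrac12\bar M_{xy}\,\mathbf t^a\mathbf t^a\,V_{xy}\,dt'\Big).\tag{5}$$
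This has the branching structure of a dipole cascade, but it is exact in $N_c$. Subleading colour arises because $V_{xz}$ and $V_{zy}$ depend on the same noise.

### 2.2 Grouping partons into effective charges

Take the cube $[-4,4]^3$, shift it by a uniformly random vector in $[-2,2]^3$, and bisect it repeatedly. Cubes at level $l$ have side $r_l=2^{3-l}$. The finest level $\bar L\le C(L+X)$ is the first with $r_l\le\delta\theta$. The *window* of a level-$l$ cube is its ancestor at level $\max(l-k,0)$.

A set of partons is *regular* if:

- **(R1)** it has at most $e^X$ members, no two in the same finest cube;
- **(R2)** for every $l$, each parton is at least $\sqrt\delta\,r_l$ from the faces of its level-$l$ cube;
- **(R3)** for every $l$, at most $W$ occupied level-$l$ cubes share a window.

Adding partons cannot restore regularity. The Casimir operators $\sum_a\mathbf T^a[1_c]^2$ of the cubes $c$ commute, because cubes are nested or disjoint.

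**Lemma 2.** *There is a moderate $W$ for which the final event is regular except with probability $Ce^{-X/2}$. Moreover, at any fixed time, the probability that the partons are regular and some cube has Casimir above $W$ is at most $e^{-10X}$.*

The proof is in Appendices A–C.

In each occupied cube $c$, pick one parton direction $x_c$. Let $V_c=V_{x_cx_{c'}}(0)$, where $c'$ is the parent of $c$. Each $U_{x_j}$ telescopes into a product of dipoles along its chain of cubes. The remaining common factor acts trivially on a singlet, so
$$\mathbf U_{\mathbf x}(0)\psi=\Big(\prod_{c\text{ at level }\bar L}V_c\Big)\cdots\Big(\prod_{c\text{ at level }1}V_c\Big)\psi .\tag{6}$$
Here $V_c$ rotates all partons in $c$ together. Each cube thus acts as one effective charge, much like the effective gluons of Refs. [6, 7]. Equation (6) is exact.

## 3 The Quantum Shower Algorithm

Let $\mathcal V$ be the direct sum of the irreducible representations with Casimir at most $W$, each taken once. Its dimension is moderate. Any unitary on a bounded number of such spaces can therefore be computed and synthesised at moderate cost.

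For each occupied cube, a Clebsch–Gordan isometry couples the copies of $\mathcal V$ of its at most eight children. Where the total Casimir is at most $W$, it returns a multiplicity register and one copy of $\mathcal V$, which we call the *carrier*. We extend it arbitrarily to a unitary. Rotating the carrier is equivalent to rotating every parton in the cube.

### 3.1 Implementation of a dipole

Choose $\tau\approx e^{-C_1Y}$ with $T/\tau$ an integer, where $C_1$ is large and independent of $C_0$. Cut the step into bins of width $\Delta=\delta\tau$. A mode is a label $e=(\text{bin},z,\lambda,a)$, and $t_e$ is the end of its bin. Its noise increment is $\sqrt{\mu_z\Delta}\,(b_e+b_e^\dagger)$.

Fix a cube $c$ with window $A$. Let $f(e)=\sqrt{\mu_z\Delta}\,\kappa_{xy,\lambda}(z)$ if $z\in A$ and the bin lies after $t$, and let $f(e)=0$ otherwise. Starting from $P^{(0)}=1$, iterate Eq. (5) on $\mathcal V$:
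$$P^{(m+1)}_{xy}(t)=1+\sum_e\Big[if(e)(b_e+b_e^\dagger)P^{(m)}_{xz}(t_e)\mathbf t^aP^{(m)}_{zy}(t_e)-\tfrac12f(e)^2(\mathbf t^a)^2P^{(m)}_{xy}(t_e)\Big].\tag{7}$$
Set $d=16p$ and $P_c=P^{(d)}_{x_cx_{c'}}(0)$. This is a matrix-valued polynomial in the noise.

**Lemma 3.** *For regular partons, $\mathbb E_\xi\|P_c-V_c\|^2\le e^{-30X}$ on $\mathcal V$.*

The proof is in Appendix D.

A circuit *block-encodes* an operator $O$ with normalisation $\alpha$ if it acts as $O/\alpha$ when its ancillas start and end in zero. Normalisations multiply under products and add under sums [16]. The gluons of a window are stored as a sorted list of modes, with moderate capacity $n_*=3\cdot5^d\bar LW$. We need two primitives.

*Preparing $\sum_ef(e)|e\rangle$.* Split the sphere into $O(L)$ dyadic shells according to the distance from the nearer of $x,y$, with an innermost ball of radius $\theta$. A shell of radius $\rho$ is covered by $O(1)$ grid squares of side $\rho$, and $|\kappa|\le C/\rho$ on it. For each square, prepare the uniform superposition of its modes and rotate an ancilla by the computed amplitude. Summing these pieces gives normalisation $CL\sqrt\tau$. The arguments $x,y,t$ may be held in quantum registers.

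*Removing a gluon.* Choose a slot of the list in uniform superposition and extract its entry $e$, flagging empty slots as failures. If $e$ occurred $n_e$ times, the slot label is now uniform over $n_e$ known consecutive values. Un-preparing it leaves amplitude $\sqrt{n_e/n_*}$. This block-encodes $\sum_e|e\rangle b_e$ with normalisation $\sqrt{n_*}$. Its adjoint inserts a gluon.

The creation term in Eq. (7) is obtained by preparing $f$, applying $P^{(m)}\mathbf t^aP^{(m)}$ controlled on $e$, and inserting $e$. The factors $P^{(m)}(t_e)$ involve only later bins, so they commute with $b_e$ and $b_e^\dagger$. For the annihilation term, we remove $e$, apply the controlled product and un-prepare $f$. For the last term, we prepare $f$, apply the controlled operator and un-prepare $f$.

The normalisations obey $\alpha_{m+1}\le1+g(\alpha_m^2+\alpha_m)$, where $g$ is $\sqrt\tau$ times a moderate factor independent of $\tau$. For large $C_1$ we have $g\le1/10$, so every $\alpha_m$ can be padded to exactly 2. Each level calls the previous one five times. The circuit thus has moderate size and changes the gluon number by at most $5^d$.

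Finally, one round of oblivious amplitude amplification turns a block $B$ into $3B-4BB^\dagger B$, using three calls [16]. We obtain, with normalisation one,
$$\hat P_c=\tfrac12\big(3P_c-P_cP_c^\dagger P_c\big).\tag{8}$$
Since $V_c$ is unitary, $\|P_c-V_c\|\le\eta\le1$ implies $\|\hat P_c-V_c\|\le C\eta$.

### 3.2 Parallel emission on a quantum device

The complete algorithm is as follows.

> Draw the random shift and prepare the $q\bar q$ singlet. Then repeat $T/\tau$ times:
>
> 1. Build the tree of occupied cubes from the classical record.
> 2. Apply the Clebsch–Gordan isometries from the finest level to the root. Create an empty gluon list.
> 3. For $l=1,\dots,\bar L$:
>    - Undo the isometries of level $l-1$, exposing the carriers of level $l$.
>    - If $l>k$, split each active list among the eight children of its cube. Set aside the lists of unoccupied children.
>    - Apply $\hat P_c$ to each carrier and the list of its window, using fresh ancillas. Treat different windows in parallel.
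> 4. Measure the bin, direction and polarisation of every listed gluon, and draw its time uniformly within the bin. Add its unmeasured colour label to the colour register.
> 5. If the partons are not regular, stop and report failure.

We also report failure if the initial pair is not regular. Splitting a sorted list is a reversible computation of moderate size. By (R3), at most $W$ dipoles per level contribute to any list. The capacity $n_*$ is therefore never exceeded.

## 4 Event Generation: Accuracy and Cost

We can now prove the theorem.

**Cost.** A step involves at most $n(\bar L+1)$ occupied cubes, each of moderate cost. At each level, at most $W$ dipoles must be applied in succession. The tree is built by parallel sorting, and the number of steps is moderate. Hence the gates and qubits number at most $ne^{CY}$, and the depth is at most $e^{CY}$. Since $Y\le X^{2/3}T^{1/3}$, these are the stated bounds.

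**Error of one step.** Take regular partons and a singlet $\psi$ whose cube Casimirs are at most $W$. The Clebsch–Gordan cascade is then exact. On the branch where all ancillas return to zero, the circuit yields the function of $\xi$ in Eq. (6), with each $V_c$ replaced by $\hat P_c$.

There are at most $e^{2X}$ factors. By Lemma 3 and Markov's inequality, all of them satisfy $\|P_c-V_c\|\le e^{-10X}$ outside a set of noise configurations of probability $e^{-8X}$. Off this set, the two products differ pointwise by at most $Ce^{-8X}$.

The exact product has norm one for every $\xi$. The good set on the zero branch therefore carries all but $Ce^{-8X}$ of the circuit's squared norm. It follows that the full output is within $Ce^{-4X}$ of the exact state. Gates are synthesised with enough precision to preserve this bound.

By Lemma 1, measuring the exact state performs a shower step. The circuit's Fock wavefunction is constant within bins, so step 4 realises this same measurement. The only exception is a multiply occupied grid point, which violates (R1) and is rejected in step 5.

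**Total error.** Compare the algorithm with the exact shower, stopped at the first irregular step. By Lemma 2, stopping changes the exact output by at most $Ce^{-X/2}$.

Replace the steps one at a time, always evaluating the error on the exact input state. The component with an excessive Casimir has mean norm at most $e^{-5X}$, again by Lemma 2. There are at most $e^X$ steps, so their errors sum to at most $Ce^{-3X}$.

To return to continuous directions, distribute each one uniformly within its grid cell. The digitised shower then becomes the continuum shower with $K$ changed by at most $Ch/\theta^2$. While there are at most $e^X$ partons, the two generators differ in norm by at most $Ce^{2X}h/\theta^3$. By Duhamel's formula, the outputs differ by at most $CTe^{2X}\delta^2+Ce^{-X/2}$.

The total error is $Ce^{-X/2}\le\epsilon$. The estimate of $N$ is proved in Appendix B. ∎

As in Ref. [6], momenta are assigned after sampling. The record fixes the gluon momenta, and the quarks are given energy $Q/2$. A common boost and rescaling [17] then imposes exact momentum conservation while keeping all partons on shell. This takes $O(n)$ arithmetic operations and cannot increase the trace distance.

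## 5 Summary

We have constructed a quantum algorithm that generates unit-weight, full-colour soft-gluon events with a proved error bound. Compared with Ref. [6], it has exact colour, any evolution range and no fixed tiling of phase space. Compared with Ref. [9], it lowers the gate count from quadratic to almost linear and the depth from at least linear to subpolynomial, in the regime $T/L\to0$.

The result is asymptotic, and no simulation or hardware run is reported. The constants in $\Omega$ are large, and the algorithm uses more qubits than Ref. [9], which remains preferable on present devices. We do not prove a lower bound for classical algorithms.

The model also has limits. Its coupling runs with the gluon energy, whereas that of Ref. [6] runs with transverse momentum. Recoil during the evolution, hard-collinear terms, $g\to q\bar q$ splittings and incoming coloured partons are not included. A comparison with hadron-level data would require a rule for assigning strings to the final colour state.

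## Appendix A: Moments of the colour charge

Write $\langle\cdot\rangle_t$ for the expectation in the colour state given the record up to time $t$, and $\mathbb E$ for the average. Fix a centre $x_0$ and a radius $r\ge h$, and put $d_x=r+|x-x_0|$.

**Lemma 4.** *Suppose $|\varphi|\le1$, that $\varphi$ vanishes for $|x-x_0|>r$, and that $|\varphi(x)-\varphi(y)|\le(|x-y|/r)^s$. For even $p$, $0<s\le\frac12$, $0<\gamma\le\frac14$ and $t\le T$,*
$$\mathbb E\langle\mathbf T^b[\varphi]^p\rangle_t\le(Cp)^{Cp}\,e^{CT(p^2/s+1/\gamma)}\sum_{i=1,2}(r/d_{x_i})^{2-2\gamma}.$$

The last factor is essential. It lets us sum over exponentially many cubes at a small cost.

**Langevin representation.** We use the diffusion of Refs. [4, 11], which is distinct from Eq. (4). For each $(z,\lambda,a)$, consider the flow
$$U_x\mapsto g_xU_xU_z^\dagger g_x^\dagger U_z,\qquad g_x=e^{i\vartheta K_\lambda(z,x)\mathbf t^a}.$$
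Let $\mathcal G=\frac12\sum_{z,\lambda,a}\mu_z\,\partial_\vartheta^2|_{\vartheta=0}$. Differentiation gives
$$\mathcal G\mathbf U_{\mathbf x}=\int dz\sum_\lambda J_\lambda^\dagger\mathbf U_{\mathbf x\cup z}J_\lambda-\tfrac12\{\Gamma,\mathbf U_{\mathbf x}\},$$
which is the Heisenberg generator of the shower. These observables are bounded and the shower has finitely many emissions, so the two evolutions give equal expectations.

Start the diffusion at $U_x=e^{i\eta\varphi(x)\mathbf t^b}$, and put $S_{xy}=U_xU_y^\dagger$ in the fundamental representation. Then
$$\mathbb E\langle e^{i\eta\mathbf T^b[\varphi]}\rangle_t=\mathbb E\operatorname{tr}S_{x_1x_2}(t)/N_c .\tag{9}$$
The diffusion has smooth coefficients on a compact manifold, so Eq. (9) is smooth in $\eta$. Its derivatives at zero give the moments.

Let $S_{xy,j}$ be the Taylor coefficients in $\eta$, with $S_{xy,0}=1$. We write $|\cdot|$ for the Frobenius norm and $\|\cdot\|_q$ for its $L^q$ norm.

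**A differential inequality.** Up to a unitary conjugation independent of $\eta$, the flow sends
$$S_{xy}\mapsto(gS_{xz}g^\dagger)S_{xz}^\dagger S_{xy},\qquad g=e^{i\vartheta\kappa_{xy,\lambda}(z)\mathbf t^a}.$$
The first two $\vartheta$-derivatives of the $j$th coefficient are thus bounded by $C|\kappa|B$ and $C|\kappa|^2B$, where, with $u=x$,
$$B=\sum_{i\ge1,\ i+i'+i''=j}|S_{uz,i}|\,|S_{uz,i'}|\,|S_{xy,i''}|.$$
Since $S_{yx}=S_{xy}^\dagger$, we may instead take $u=y$, separately for each $z$. Apply $\mathcal G$ to $|S_{xy,j}|^q$ with $q\ge2$, and use Hölder's inequality. For $F=\|S_{xy,j}\|_q$, this gives
$$\frac{dF^2}{dt}\le C\int dz\,M_{xy}(z)\big(F\|B\|_q+q\|B\|_q^2\big).\tag{10}$$

**A weight.** For $\frac34\le\beta<1$, define
$$w_x=(r/d_x)^\beta,\qquad H_{xy}=\max(w_x,w_y)\min\Big(1,\frac{|x-y|}{\min(d_x,d_y)}\Big)^s\le1 .$$
The hypotheses on $\varphi$ give $|S_{xy,j}(0)|\le CH_{xy}$ for $j\ge1$. We claim that $u$ can be chosen independently of $\beta$ so that
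$$\int dz\,M_{xy}(z)H_{uz}^\nu\le C\Big(\frac1s+\frac1{1-\beta}\Big)H_{xy}^\nu,\qquad\nu=1,2.\tag{11}$$

Assume $d_x\le d_y$ and put $\ell=|x-y|$. Let $v$ be the endpoint nearer to $z$, and let $\rho=|z-v|$. By Eq. (3), a dyadic shell in $\rho$ carries $\int M\le C\min(1,\ell^2/\rho^2)$.

If $\rho\le d_v/2$, take $u=v$. Then $H_{uz}\le Cw_v(\rho/d_v)^s$, and the shells sum to at most $(C/s)H_{xy}^\nu$.

Otherwise take $u=y$, and use $H_{yz}\le w_y+w_z$. In this region $M\le C\min(1,\ell/d_x)^2/(d_v+d_z)^2$. Summing over dyadic shells in $d_z$ gives
$$\int dz\,\frac{w_z^\nu}{(d_v+d_z)^2}\le\frac{Cw_x^\nu}{1-\beta},$$
which bounds the $w_z$ term. The whole region carries $\int M\le C\min(1,\ell/d_x)^2\ln(2+\ell/d_x)$. Since $d_y\ge\max(d_x,\ell/2)$, we have $w_y\le Cw_x(1+\ell/d_x)^{-3/4}$, which absorbs the logarithm. This proves Eq. (11).

**First estimate.** Take $\beta=\frac34$, and for $j\le p$ let
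$$m_j=\max_{x\ne y}\|S_{xy,j}\|_{4p/j}/H_{xy}.$$
Let $\sigma_j$ be the sum of the at most $j^2$ products of two or three $m_i$ whose indices add to $j$. Hölder's inequality gives $\|B\|_{4p/j}\le C(m_j+\sigma_j)H_{uz}$. Equations (10) and (11) then yield
$$m_j^2\le C+\omega\int_0^t(m_j^2+\sigma_j^2)\,dt',\qquad\omega=Cp/s .$$

We show by induction that $m_j\le G^{2j-1}e^{j\omega t}$, with $G=Cp^2$. The hypothesis for lower indices gives $\sigma_j\le p^2G^{2j-2}e^{j\omega t}$. Gronwall's inequality gives $m_j^2\le(C+p^4G^{4j-4})e^{2j\omega t}$, which closes the induction. In particular, $\sigma_j\le\sigma:=G^{2p}e^{p\omega T}$.

**Second estimate.** Let $H'$ be the weight with $\beta=1-\gamma$, so that $H^2\le H'$. Put $m_j'=\max_{x\ne y}\|S_{xy,j}\|_2/H'_{xy}$. Using the first estimate for the product terms,
$$\|B\|_2\le C(m_j'+\sigma)H'_{uz}+C\sigma H_{uz}H_{xy}.$$
Insert this in Eq. (10) with $q=2$, and apply Eq. (11) to both weights. Gronwall's inequality gives $m_j'\le C\sigma e^{CT(1/s+1/\gamma)}$.

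Finally, $2N_c-2\operatorname{Re}\operatorname{tr}S=|S-1|^2$ by unitarity. The coefficient of $\eta^p$ in Eq. (9) is therefore at most $\sum_{0<j<p}m_j'm_{p-j}'H'^{\,2}_{x_1x_2}$ in modulus. Multiplying by $p!$ proves the lemma. ∎

## Appendix B: The mean multiplicity

At first order in $\eta$, we have $S_{xy,1}=S_{xz,1}+S_{zy,1}$. Using $\sum_a[\mathbf t^a,[\mathbf t^a,S_1]]=N_cS_1$, we find that $f_{xy}=\mathbb E|S_{xy,1}|^2$ obeys the linear dipole equation [18],
$$\partial_tf=\mathcal Bf,\qquad(\mathcal Bf)_{xy}=\frac{N_c}2\int dz\,M_{xy}(z)\,(f_{xz}+f_{zy}-f_{xy}).$$
The operator $e^{t\mathcal B}$ preserves positivity. By Eq. (9), the mean emission rate is $C_F(e^{t\mathcal B}\bar M)_{x_1x_2}$. Since $\mathcal B1=N_c\bar M/2$,
$$N=\frac{2C_F}{N_c}\big[(e^{T\mathcal B}1)_{x_1x_2}-1\big].$$
The following bounds are uniform in the grid spacing.

**Upper bound.** Put $\ell=|x-y|$. By subadditivity, the integrand of $\mathcal B\ell^\gamma$ is non-negative and at most $2\rho^\gamma M$, with $\rho$ the distance to the nearer endpoint. Summing shells gives $0\le\mathcal B\ell^\gamma\le(C/\gamma)\ell^\gamma$.

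Also $\bar M\le CL(\ell/\theta)^\gamma$, so $N\le CTL\,e^{\gamma L+CT/\gamma}$. Taking $\gamma=\min(\frac14,\sqrt{T/L})$ gives $N\le e^{C(\sqrt{TL}+T)}$. In particular, $N+2\le e^{X/2}$.

**Lower bound.** Let $\gamma$ be small and $\ell\ge\theta_1=\theta e^{1/\gamma}$. Each shell $\ell e^{-1/\gamma}\le|z-x|\le\ell/C$ has $M\ge1/(C|z-x|^2)$ and contributes at least $\ell^\gamma/C$ to $\mathcal B\ell^\gamma$. There are at least $1/(C\gamma)$ such shells. Hence, for all $\ell$,
$$\mathcal B\ell^\gamma\ge\frac1{C\gamma}\big(\ell^\gamma-\theta_1^{\gamma/2}\ell^{\gamma/2}\big).$$
The function $I(t)=(e^{t\mathcal B}\ell^\gamma)_{x_1x_2}\ge1$ therefore satisfies
$$\frac{dI}{dt}\ge\frac1{C\gamma}\big(I-Ce^{-\gamma L/2+CT/\gamma}\big).$$
Choose $\gamma=C'\sqrt{T/L}$ with $C'$ large, which is allowed when $L/T$ is large enough. The subtracted term is then below $\frac12$, so $I(T)\ge e^{\sqrt{TL}/C}$. Since $\ell^\gamma\le2$, we have $I(T)\le2(e^{T\mathcal B}1)_{x_1x_2}$, and the lower bound on $N$ follows.

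## Appendix C: Regularity of events

We prove Lemma 2. Assign to each cube $c$ of side $r$ a function $\varphi_c$ that is bounded by $C$, supported within $3r$ of its centre, and has Lipschitz constant at most $C\delta^{-2}/r$. Then
$$\sum_c\mathbb E\langle\mathbf T^b[\varphi_c]^p\rangle_t\le e^{CX},\tag{12}$$
where the sum covers all cubes, at all levels, that meet the sphere.

Indeed, $\varphi_c/(C\delta^{-2s})$ satisfies the hypotheses of Lemma 4. Take $s=1/p$ and $\gamma=\min(\frac14,\sqrt{T/\bar L})$. At a fixed level, the last factor of Lemma 4 sums to at most $Cr^{-2\gamma}/\gamma$. The exponents $p^3T$, $p\ln p$, $T/\gamma$, $\gamma\bar L$ and $\ln(1/\delta)$ are all $O(X)$. This proves Eq. (12).

**Conditions (R1) and (R2).** By Appendix B, there are more than $e^X$ partons with probability at most $e^{-X/2}$. Below this number, the emission density is at most $Ce^{2X}/\theta^2$. An emission lands in an occupied finest cube with probability at most $CTe^{3X}\delta^2$.

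The shift is independent of the shower. Condition (R2) therefore fails with additional probability at most $Ce^X\bar L\sqrt\delta$.

**Charges.** Under (R2), the indicator $1_c$ agrees on all partons with a function of the type allowed in Eq. (12). The total state is a singlet, so the state of $c$ is maximally mixed within each irreducible representation. If $\mathcal C_c$ is its Casimir, Jensen's inequality gives
$$\langle\mathcal C_c^{p/2}\rangle\le(N_c^2-1)^{p/2}\langle\mathbf T^b[1_c]^p\rangle .$$
The probability in the second claim of Lemma 2 is thus at most $e^{CX}W^{-p/2}$. It is below $e^{-10X}$ for a moderate $W$.

**Condition (R3).** Fix a level $l$ and a window $A$. Call an emission *isolated* if it is at least $\sqrt\delta\,r_l$ from all earlier partons. Under (R2), every emission that occupies a new level-$l$ cube is isolated. It suffices to count isolated emissions in $A$.

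A smooth dyadic partition in $|z-x|$ gives $K_\lambda(z,\cdot)=\sum_\rho\varphi_{z\rho\lambda}/\rho$. By Eq. (3), each $\varphi_{z\rho\lambda}$ is bounded by $C$, has Lipschitz constant $C/\rho$, and is supported within $2\rho$ of $z$. Only $\rho\ge\sqrt\delta\,r_l/2$ contributes to isolated emissions. By Cauchy–Schwarz, their rate is at most $C\bar L\sum_\rho R_{A\rho}$, where
$$R_{A\rho}=\frac1{\rho^2}\int_Adz\sum_{a,\lambda}\langle\mathbf T^a[\varphi_{z\rho\lambda}]^2\rangle_t .$$
If $\rho$ exceeds the side $r_A$ of $A$, replace $A$ by its ancestor of side $\rho$. We therefore need only consider $\delta^2r_A\le\rho\le r_A$.

Cut $A$ into cubes of side $\rho$. In each, draw a point $z$ according to the grid weights, together with an independent random sign. Put $\Phi_\lambda=\sum\pm\varphi_{z\rho\lambda}$. Each small cube has weight at most $C\rho^2$, so averaging over these choices gives
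$$R_{A\rho}\le C\sum_{a,\lambda}\mathbb E_\Phi\langle\mathbf T^a[\Phi_\lambda]^2\rangle_t .$$
The supports have bounded overlap, so $\Phi_\lambda$ is allowed in Eq. (12). Jensen's inequality yields $\sum_{A,\rho}\mathbb E\,R_{A\rho}^{p/2}\le e^{CX}$.

Apply Jensen's inequality to the time average, and then Markov's inequality. Except with probability $e^{-X}$, all the integrated rates are below a moderate $\Lambda_*$.

For a counting process $\mathcal N$ with integrated rate $\Lambda_t$, the quantity $\exp[\mathcal N-(e-1)\Lambda_t]$ is a supermartingale. Hence $\mathcal N>2\Lambda_*+y$ and $\Lambda_T\le\Lambda_*$ occur together with probability at most $e^{-y}$. Taking $y=C\bar L$ covers all windows and levels, with total probability below $e^{-X}$. Adding the two initial partons gives (R3) with a moderate $W$. ∎

## Appendix D: Error of the truncated dipoles

We prove Lemma 3, using Frobenius norms on $\mathcal V$. Let $V^A$ be the unitary solution of Eq. (5) with emissions restricted to the window $A$. Below, $\mathfrak m$ denotes moderate factors independent of $\tau$.

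**Restriction to the window.** If $A$ is the root, then $V^A=V$. Otherwise put $D_{xy}=\sup_t\mathbb E|V_{xy}-V^A_{xy}|^2$. Unitarity and the Itô isometry give
$$D_{xy}\le\mathfrak m\tau\Big[\int_{z\notin A}dz\,M_{xy}+\int dz\,M_{xy}(D_{xz}+D_{zy})+D_{xy}\Big].$$

Let $R$ be the distance from $x_c$ to the complement of $A$, and define $u_{xy}=(|x-x_c|+|y-x_c|)/R$. Summing shells gives $\int M_{xy}(u_{xz}+u_{zy})\le CLu_{xy}$. Moreover, $u_{xz}\ge1$ for $z\notin A$.

Consequently, $F=\max D_{xy}/u_{xy}$ satisfies $F\le\mathfrak m\tau(1+F)$. For large $C_1$ this implies $F\le1$. By (R2), $R\ge\sqrt\delta\,r_A$, while $|x_c-x_{c'}|\le C\delta r_A$. Thus $D_{x_cx_{c'}}\le C\sqrt\delta$.

**Iteration and binning.** Let $E_m(q)$ be the largest value of $\|P^{(m)}_{xy}(t)-V^A_{xy}(t)\|_q$ over endpoints and bin edges. We need only $2\le q\le2^{d+1}$, which is moderate.

By the Burkholder–Davis–Gundy inequality, $V^A$ changes within a bin by at most $\zeta=\mathfrak m\sqrt\Delta$ in $L^q$. Subtracting Eq. (5) from Eq. (7), the same inequality gives
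$$E_0(q)\le g,\qquad E_{m+1}(q)\le g\big[E_m(q)+\zeta+(E_m(2q)+\zeta)^2\big],\qquad g=\mathfrak m\sqrt\tau .$$
Choose $C_1$ so that $g\le e^{-Y}/2$. Induction then gives $E_m(2^{d+1-m})\le\frac12e^{-mY}+\zeta$.

Since $dY=16X$, combining the two estimates yields
$$\|P_c-V_c\|_2\le e^{-16X}+\mathfrak m\sqrt\delta+C\delta^{1/4}\le e^{-15X}.\qquad∎$$
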